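\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{rethm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{Optimal hardness of approximate decoding\\ for Gabidulin codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

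\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}
We determine how well the nearest codeword in a Gabidulin code can be approximated in polynomial time. For a code of length $n$ and dimension $k$, the classical decoder finds a codeword within rank distance $(n-k)/2$ whenever there is one, and interpolation always finds one within distance $n-k$. We show that these two algorithms are essentially optimal. Over any fixed base field, for every rate $R\in(0,1)$ and every $\epsilon>0$, it is NP-hard under randomized reductions to tell words at distance at most $(n-k)/2+n^\epsilon$ from words at distance at least $n-k-n^\epsilon$. The approximation threshold is therefore exactly $2$. Decoding remains hard when the close codeword is promised to be the {\em only} codeword at distance below $n-k-n^\epsilon$.

\smallskip
The proof does not use the PCP theorem. We exhibit received words for which every codeword is either at distance about $(n-k)/2$ or at distance about $n-k$, and we identify the close codewords with factorizations of a linearized polynomial. For full-length (square) codes of low rate the reduction is deterministic. A lengthening lemma then transfers it to all rates.

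\smallskip
The codes depend only on the size of the instance, so the hardness survives preprocessing. We obtain the same gap for K\"otter--Kschischang subspace codes.
\end{abstract}

\newpage
\section{Introduction}

This paper studies what an efficient decoder for Gabidulin codes can achieve beyond half the minimum distance. A word $y\in\F_{h^t}^n$ can be read as an $n\times t$ matrix over $\F_h$, and the {\em rank distance} between two words is the rank of their difference. The Gabidulin code $\C_G(h;n,t,k)$~\cite{De78,Ga85} consists of the evaluations of linearized polynomials of $h$-degree less than $k$ at $n$ points of $\F_{h^t}$ that are linearly independent over $\F_h$. Its minimum distance $n-k+1$ is the largest possible. These codes underlie error control in network coding~\cite{KK08,SKK08}, and the presumed difficulty of decoding them from many errors has been used in cryptography~\cite{FL06,RJBPLW20}.

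Two decoding guarantees hold for every Gabidulin code. If some codeword lies within distance $(n-k)/2$ of the received word, it can be found in polynomial time~\cite{Ga85}. In any case, interpolating $k$ of the coordinates gives a codeword within distance $n-k$. The range between these radii is the domain of list decoding.

\smallskip
Guruswami and Xing~\cite{GX} and Guruswami and Wang~\cite{GW} showed how to list-decode throughout this range after passing to a {\em subcode} of a Gabidulin code whose evaluation points span a subfield. The latter paper asks whether Gabidulin codes themselves have small lists beyond half the distance. It also asks whether, when the lists are small, they can be found efficiently without subcodes or special evaluation points.

The answer to the first question depends on the code. Building on Wachter-Zeh~\cite{WZ13}, Raviv and Wachter-Zeh~\cite{RW16} found Gabidulin codes with exponentially large lists just past half the distance. In contrast, codes with random evaluation points in a large enough field have lists of constant size almost up to radius $n-k$~\cite{GXYZ24,YZ26}.

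Large lists say little about the second question. They do not rule out an algorithm that finds one nearby codeword, or one whose running time is polynomial in the size of the list. Nor do they rule out an algorithm that is promised a codeword at distance $0.51(n-k)$ and returns one at distance $0.99(n-k)$. For Reed--Solomon codes over prime fields all of this is possible: Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ26} list-decode them up to capacity, at any constant rate and for every choice of evaluation points.

\smallskip
We show that for Gabidulin codes each of these tasks is NP-hard. A single reduction covers the whole range between the two classical radii (Theorem~\ref{thm:main}).

\begin{rethm}[Main]
Fix a field $\F_h$, a rate $R\in(0,1)$ and $\epsilon\in(0,1)$. There is a randomized polynomial-time reduction that maps a 3CNF formula $\varphi$ to a Gabidulin code $\C_G(h;n,t,k)$, with $k=\lceil Rn\rceil$ and $t=O(n^2)$, and a word $y$, such that with probability at least $1-h^{-n}$:
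\begin{itemize}
\itemsep=0ex
\item[(i)] each satisfying assignment of $\varphi$ gives its own codeword at distance at most $(n-k)/2+n^\epsilon$ from $y$;
\item[(ii)] every other codeword is at distance at least $n-k-n^\epsilon$ from $y$.
\end{itemize}
Randomness is used only to choose the code, and this choice depends only on the size of $\varphi$.
\end{rethm}

The two classical algorithms together approximate the nearest codeword within a factor $2$. By the theorem, no polynomial-time algorithm achieves a factor $2-n^{-1+\epsilon}$ unless $\NP=\RP$. Since the reduction preserves the number of solutions, decoding is hard even for words whose list has size one at every radius from just above $(n-k)/2$ to just below $n-k$ (Corollary~\ref{cor:consequences}).

For full-length codes, where $t=n$ and there is no freedom in the choice of the code, our reduction is {\em deterministic} (Theorem~\ref{thm:square}). It gives the same gap when $k\le n^\epsilon$, and a factor $2-4R$ at any constant rate $R<1/4$. These bounds also apply to the codes evaluated on a subfield, from which the subcodes of~\cite{GX,GW} are taken.

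\medskip
The closest earlier result is due to Gaborit~\cite{Gab26}, who proved that maximum-likelihood decoding of Gabidulin codes is NP-hard, already in dimension one. For general linear rank-metric codes, see Gaborit and Z\'emor~\cite{GZ16} and Gandikota, Jha and Venkitesh~\cite{GJV26}. We are not aware of an earlier constant-factor hardness of approximation for Gabidulin codes. The NP-hardness results of~\cite{GV05,GGG18} for Reed--Solomon codes concern radii within $O(\log n)$ of $n-k$.

Our theorem has one limitation that should be kept in mind. The promise of a small list concerns the received word at hand, and the codes we use have large lists around some other words. The complexity of decoding Gabidulin codes with {\em random} evaluation points remains open.

\medskip
The proof starts from the conjugation $x\mapsto\bar x=x^{h^{n/2}}$ of $\F_{h^n}$, for even $n$. Let $\Delta$ and $F$ be monic linearized polynomials of the same $h$-degree $K\ll n$. We prove that the map $x\mapsto\Delta(\bar x)-F(x)$ has rank at least $n-2K$, unless $\Delta=D\circ A$ and $F=D\circ\bar A$ for some $D$ and $A$. In that case its rank is at most $n/2$. This dichotomy, which is in the spirit of Hilbert's Theorem~90, produces the gap.

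Next, using Ore's correspondence between right factors and invariant subspaces~\cite{Ore33}, we choose $\Delta$ so that its factorizations are indexed by subsets. Prescribing the lowest coefficient of $F$ then becomes a subset product problem. The idea of encoding such a problem in the coefficients of a product of linear factors comes from work on Reed--Solomon codes~\cite{GV05,CW07}.

\medskip
\noindent{\bf Paper organization.} Section~\ref{sec:ntn} fixes notation. Section~\ref{sec:fact} proves the dichotomy and classifies the factorizations we need. Section~\ref{sec:square} gives the reduction for full-length codes, and Section~\ref{sec:rates} extends it to every rate. Open questions appear in Section~\ref{sec:conc}, and subspace codes are treated in Appendix~\ref{sec:KK}.

\section{Notation and definitions}
\label{sec:ntn}

The base field $\F_h$ is fixed throughout. Extension fields can therefore be constructed, and polynomials over them factored, in deterministic polynomial time~\cite{Sh90,Be70}.

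Write $\sigma$ for the linearized polynomial $X^h$. For a finite extension $L$ of $\F_h$, let $L[\sigma]$ be the ring of linearized polynomials $P=\sum_ip_i\sigma^i=\sum_ip_iX^{h^i}$ with $p_i\in L$. The product $PQ$ is the composition $P\circ Q$, and $\deg P$ denotes the degree in $\sigma$ (the $h$-degree). We call $p_0$ the {\em constant coefficient} of $P$. We use the following standard facts~\cite{Ore33}.
\begin{itemize}
\itemsep=0ex
\item $\deg PQ=\deg P+\deg Q$, so nonzero factors can be cancelled on either side. Every right ideal of $L[\sigma]$ is principal, and a nonzero one has a monic generator.
\item The roots of $P\ne0$ in $\overline{\F}_h$ form an $\F_h$-subspace $\ker P$ of dimension at most $\deg P$, with equality if $p_0\neq0$. Every $a$-dimensional $\F_h$-subspace of $L$ is the kernel of a monic $P\in L[\sigma]$ of degree $a$.
\item If $v_1,\dots,v_a$ are linearly independent over $\F_h$, then the {\em Moore matrix} $(v_l^{h^i})_{0\le i<a,\,1\le l\le a}$ is invertible.
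\end{itemize}

The rank of $y\in\F_{h^t}^n$ is the dimension of the $\F_h$-span of its entries, and $\dist(y,c)=\rk(y-c)$.

\begin{defn}[Gabidulin codes]
For $\F_h$-linearly independent $\alpha_1,\dots,\alpha_n\in\F_{h^t}$ and $0<k<n$, set
\[\C_G(h;n,t,k)=\bigl\{(f(\alpha_1),\dots,f(\alpha_n)) : f\in\F_{h^t}[\sigma],\ \deg f<k\bigr\}.\]
The code is {\em full-length} if $t=n$.
\end{defn}

For a full-length code the $\alpha_i$ are a basis of $\F_{h^n}$. We then identify words with $\F_h$-linear maps from $\F_{h^n}$ to itself, and the rank of a word is the rank of the map.

The dual of a Gabidulin code is a Gabidulin code~\cite{Ga85}. Thus the Gabidulin codes of length $n$ and dimension $n-r$ over $\F_{h^t}$ are exactly the codes
\begin{equation}\label{eq:checks}
\Bigl\{c\in\F_{h^t}^n : \sum_{u=1}^nc_u\,g_u^{h^i}=0\ \text{ for }0\le i<r\Bigr\},
\end{equation}
where $g_1,\dots,g_n\in\F_{h^t}$ are linearly independent over $\F_h$. We call $g$ a {\em check vector}. One passes between check vectors and evaluation points by linear algebra.

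The following definition describes the output of our reductions. We assume that every variable of a formula occurs in some clause.

\begin{defn}\label{def:encode}
Let $a<b$. A word $y$ {\em encodes} a formula $\varphi$ in a code $\C$ {\em with gap $(a,b)$} if there is an injection from the satisfying assignments of $\varphi$ to $\C$ such that codewords in its image are at distance at most $a$ from $y$, and all other codewords are at distance at least $b$.
\end{defn}

In each of our constructions, the assignment can be recovered from its codeword in polynomial time.

\section{Conjugation and factorizations}
\label{sec:fact}

In this section $n$ is even, $L=\F_{h^n}$ and $\A=L[\sigma]$. For $x\in L$ put $\bar x=x^{h^{n/2}}$. For $P\in\A$, let $\bar P$ be obtained by conjugating the coefficients. The map $P\mapsto\bar P$ is a ring automorphism of $\A$ of order two, and $\overline{P(x)}=\bar P(\bar x)$ for $x\in L$.

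\subsection{A dichotomy for the rank}

The next proposition is the source of the gap in all of our results.

\begin{prop}\label{prop:dichotomy}
Let $\Delta,F\in\A$ be monic of degree $K$, and define $E:L\to L$ by $E(x)=\Delta(\bar x)-F(x)$.
\begin{itemize}
\itemsep=0ex
\item[(a)] If $\Delta=DA$ and $F=D\bar A$ for some monic $D,A\in\A$, then $\rk E\le n/2$.
\item[(b)] Otherwise, $\rk E\ge n-2K$.
\end{itemize}
\end{prop}

\begin{proof}
For (a), put $z=\bar A(x)$. Then $\bar z=A(\bar x)$, so $E(x)=D(\bar z-z)$. The map $z\mapsto\bar z-z$ has kernel $\F_{h^{n/2}}$ and hence rank $n/2$.

For (b), suppose that $V=\{x\in L:E(x)=0\}$ has dimension greater than $2K$. We will find a factorization as in (a).

The map $(P,Q)\mapsto P\bar F-Q\Delta$ on pairs of degree at most $K$ is $L$-linear, with scalars acting on the left. It goes from a space of dimension $2K+2$ to one of dimension $2K+1$. So there are $P,Q$ of degree at most $K$, not both zero, with
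\begin{equation}\label{eq:ore1}
P\bar F=Q\Delta.
\end{equation}
Since $\A$ has no zero divisors, both are nonzero. For $x\in V$ we have $\Delta(\bar x)=F(x)$ and, by conjugation, $\bar\Delta(x)=\bar F(\bar x)$. Therefore
\[P\bar\Delta(x)=P\bar F(\bar x)=Q\Delta(\bar x)=QF(x).\]
The polynomial $P\bar\Delta-QF$ has degree at most $2K$ and vanishes on $V$, so
\begin{equation}\label{eq:ore2}
P\bar\Delta=QF.
\end{equation}

Let $D$ be the monic generator of the right ideal $\Delta\A+F\A$. Write $\Delta=DA$ and $F=DB$. Then $A$ and $B$ are monic of the same degree, and $AU+BW=1$ for some $U,W\in\A$. Equations \eqref{eq:ore1} and \eqref{eq:ore2} read
\[P\bar D\,\bar B=QD\,A,\qquad P\bar D\,\bar A=QD\,B.\]
Multiply the first on the right by $U$, the second by $W$, and add. This gives $P\bar D\,C=QD$, where $C=\bar BU+\bar AW$. Substituting into the first equation and cancelling $P\bar D$, we get $\bar B=CA$. As $\bar B$ and $A$ are monic of the same degree, $C=1$. Hence $B=\bar A$.
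\end{proof}

\subsection{Polynomials with prescribed factorizations}

To apply Proposition~\ref{prop:dichotomy} we must know {\em every} factorization of $\Delta$ in the noncommutative ring $\A$. We take $\Delta$ from a commutative subring and arrange that no other factorizations arise.

Let $n=d\ell$. The element $\sigma^d$ commutes with the scalars in $\F_{h^d}$, so $\F_{h^d}[\sigma^d]\subseteq\A$ is an ordinary polynomial ring in the variable $\sigma^d$.

\begin{defn}
Elements $\beta_1,\dots,\beta_N\in\F_{h^d}^*$ are {\em separated} if their minimal polynomials over $\F_h$ are distinct and have degree $d$.
\end{defn}

\begin{lemma}\label{lem:factors}
Suppose that $\gcd(\ell,h^d-1)=1$ and that $\beta_1,\dots,\beta_N$ are separated. For $I\subseteq[N]$ put $A_I=\prod_{i\in I}(\sigma^d-\beta_i)$, and let $\Delta=A_{[N]}$. If $\Delta=DA$ with $D,A\in\A$ monic, then $A=A_I$ and $D=A_{[N]\setminus I}$ for some $I\subseteq[N]$.
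\end{lemma}

\begin{proof}
The map $x\mapsto x^\ell$ permutes $\F_{h^d}$ and commutes with $\sigma$. So $\beta_1^\ell,\dots,\beta_N^\ell$ are also separated. Let $\mu_1,\dots,\mu_N\in\F_h[T]$ be their minimal polynomials.

The kernel of any element of $\A$ is stable under $\sigma^n$, since $\sigma^n$ fixes its coefficients. Regard such kernels as $\F_h[T]$-modules, with $T$ acting as $\sigma^n$. The space $Z_i=\ker(\sigma^d-\beta_i)$ has dimension $d$ over $\F_h$, and $\sigma^n=(\sigma^d)^\ell$ acts on it as multiplication by $\beta_i^\ell$. Hence $Z_i\cong\F_h[T]/(\mu_i)$. These modules are simple and pairwise non-isomorphic.

The factors of $\Delta$ commute, so each $Z_i$ lies in $\ker\Delta$. By counting dimensions, $\ker\Delta=\bigoplus_iZ_i$, and the only submodules of $\ker\Delta$ are the sums $\bigoplus_{i\in I}Z_i=\ker A_I$.

Now $\ker A$ is such a submodule, say $\ker A=\ker A_I$. The constant coefficient of $\Delta$ is nonzero, and hence so is that of $A$. Thus $A$ and $A_I$, as ordinary polynomials in $X$, are monic, have no repeated roots, and have the same roots. So $A=A_I$, and $D=A_{[N]\setminus I}$ by cancellation.
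\end{proof}

\section{Hardness for full-length Gabidulin codes}
\label{sec:square}

In this section we turn a formula into a subset product problem, and then into a received word.

\subsection{From formulas to subset products}

An {\em exact cover} for a list of sets $S_1,\dots,S_N\subseteq[U]$ is a set $I\subseteq[N]$ such that each element of $[U]$ lies in $S_i$ for exactly one $i\in I$. The list may contain repetitions. We include the following standard reduction because we need it to preserve the number of solutions.

\begin{lemma}\label{lem:cover}
Given a 3CNF formula $\varphi$ with $M$ clauses and an integer $N\ge8M$, one can construct in time $\poly(N)$ nonempty sets $S_1,\dots,S_N\subseteq[U]$, with $U\le2N$, whose exact covers are in bijection with the satisfying assignments of $\varphi$.
\end{lemma}

\begin{proof}
Create one element for each clause. For a variable $x$ occurring in the clauses $C_0,\dots,C_{m-1}$, create elements $(x,i)$ for $i\in\mathbb{Z}/m$. This makes at most $4M$ elements.

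For each clause, and each assignment to its variables that satisfies it, create one set. It contains the element of that clause and one element for each variable $x$ of the clause. If the clause is $C_i$ in the list for $x$, this element is $(x,i)$ when $x$ is true and $(x,i+1)$ when $x$ is false. This makes at most $8M$ sets.

An exact cover picks one local assignment per clause. If these give $x$ the same value everywhere, each $(x,i)$ is covered once. If not, $x$ is false in some $C_i$ and true in $C_{i+1}$, and $(x,i+1)$ is covered twice. This gives the bijection. Finally, add new elements, each with its own singleton set, until there are $N$ sets.
\end{proof}

We now fix the fields in which the reduction takes place.

\begin{defn}
A triple $(N,s,\ell)$ with $N\ge8$ is {\em admissible} if $s>3N^3$ is prime, $\ell>4N$ is odd, and $\gcd(\ell,h^{2s}-1)=1$. For such a triple we set
\[d=2s,\qquad n=d\ell,\qquad K=dN,\qquad k=K-1.\]
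\end{defn}

Here $n/2=s\ell$ is an odd multiple of $s$. So the conjugation of $L=\F_{h^n}$ fixes $\F_{h^s}$ pointwise and acts nontrivially on $\F_{h^2}$. For $x\in L^*$ write $\chi(x)=\bar x/x$, and note that $\chi$ is multiplicative.

\begin{lemma}\label{lem:product}
Let $(N,s,\ell)$ be admissible, and let $S_1,\dots,S_N\subseteq[U]$ be nonempty, with $U\le2N$. One can compute in deterministic polynomial time separated elements $\beta_1,\dots,\beta_N\in\F_{h^d}^*$ and an element $\lambda\in\F_{h^d}^*$ such that, for all $I\subseteq[N]$,
\[\prod_{i\in I}\chi(\beta_i)=\lambda\quad\Longleftrightarrow\quad I\text{ is an exact cover}.\]
\end{lemma}

\begin{proof}
Let $\theta$ generate $\F_{h^s}$ over $\F_h$. Then $\bar\theta=\theta$, and $\theta$ has degree $s$ over $\F_{h^2}$ because $s$ is odd. For each $j\in[U]$ take a monic irreducible polynomial of degree $2j$ in $\F_h[T]$. Over $\F_{h^2}$ it splits as $\pi_j\bar\pi_j$, with two distinct monic irreducible factors of degree $j$.

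For $m\in\mathbb{Z}^U$ put $\gamma(m)=\prod_j\pi_j(\theta)^{m_j}$. We claim that
\begin{equation}\label{eq:indep}
\text{if }|m_j|\le N\text{ for all }j\text{ and }\chi(\gamma(m))=1,\text{ then }m=0.
\end{equation}
Indeed, let $P_+=\prod_{m_j>0}\pi_j^{m_j}$ and $P_-=\prod_{m_j<0}\pi_j^{-m_j}$ in $\F_{h^2}[T]$. The hypothesis says that $\bar P_+P_-$ and $P_+\bar P_-$ agree at $\theta$. Both have degree at most $NU(U+1)/2\le3N^3<s$, so they are equal. The $2U$ irreducibles $\pi_j,\bar\pi_j$ are distinct, and comparing the exponents of $\pi_j$ gives $m_j=0$.

Let $\gamma_i=\gamma(\mathbf{1}_{S_i})$ and $\lambda=\chi(\gamma(\mathbf{1}_{[U]}))$. We take $\beta_i=c_i\gamma_i$ with $c_i\in\F_{h^s}^*$, so that $\chi(\beta_i)=\chi(\gamma_i)$. Applying \eqref{eq:indep} to $m=\sum_{i\in I}\mathbf{1}_{S_i}-\mathbf{1}_{[U]}$ proves the stated equivalence.

It remains to choose the $c_i$, one at a time, so that the $\beta_i$ are separated. The maximal proper subfields of $\F_{h^d}$ containing $\F_h$ are $\F_{h^s}$ and $\F_{h^2}$. Since $S_i$ is nonempty, \eqref{eq:indep} gives $\chi(\beta_i)\neq1$, so $\beta_i\notin\F_{h^s}$ for every choice of $c_i$. At most $h^2+dN$ choices put $\beta_i$ in $\F_{h^2}$ or make it a Galois conjugate of an earlier $\beta_{i'}$. As $h^s-1>h^2+dN$, trying $h^2+dN+1$ values finds a suitable one.
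\end{proof}

\subsection{The received word}

\begin{prop}\label{prop:reduction}
Let $(N,s,\ell)$ be admissible. Given a 3CNF formula $\varphi$ with at most $N/8$ clauses, one can compute in deterministic time $\poly(n)$ a word that encodes $\varphi$ in the full-length code $\C_G(h;n,n,k)$ with gap $(n/2,\ n-2K)$.
\end{prop}

\begin{proof}
Note that $n/2<n-2K$ because $\ell>4N$. Apply Lemmas~\ref{lem:cover} and~\ref{lem:product}, and set
\[\Delta=\prod_{i=1}^N(\sigma^d-\beta_i),\qquad \kappa=(-1)^N\lambda\prod_{i=1}^N\beta_i.\]
The received word is the $\F_h$-linear map $y:L\to L$ defined by
\[y(x)^h=\Delta(\bar x)-x^{h^K}-\kappa x.\]

To a message $f\in\A$ with $\deg f<k=K-1$, associate $F=\sigma^K+\sigma f+\kappa$. This is a bijection from messages to monic polynomials of degree $K$ with constant coefficient $\kappa$. Moreover,
\[\bigl(y(x)-f(x)\bigr)^h=\Delta(\bar x)-F(x).\]
Since $x\mapsto x^h$ is an $\F_h$-linear bijection of $L$, the distance from $y$ to $f$ is the rank of the right-hand side.

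By Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:factors}, this rank is at most $n/2$ if $F$ is one of the polynomials
\[F_I=\prod_{i\notin I}(\sigma^d-\beta_i)\prod_{i\in I}(\sigma^d-\bar\beta_i),\qquad I\subseteq[N],\]
and it is at least $n-2K$ otherwise. The constant coefficient of $F_I$ is
\[(-1)^N\prod_{i=1}^N\beta_i\cdot\prod_{i\in I}\chi(\beta_i).\]
By Lemma~\ref{lem:product}, it equals $\kappa$ exactly when $I$ is an exact cover. So $F_I$ comes from a message exactly when $I$ is an exact cover.

Finally, the $2N$ elements $\beta_i,\bar\beta_i$ are distinct, because the $\beta_i$ are separated. Viewing $F_I$ as a polynomial in $\sigma^d$, we recover $I$ as the set of $i$ for which $\bar\beta_i$ is a root. Thus distinct exact covers give distinct codewords, and each cover can be computed from its codeword.
\end{proof}

Two choices of parameters now give our results for full-length codes.

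\begin{thm}\label{thm:square}
Fix $\F_h$. In each of the following cases, a deterministic polynomial-time algorithm maps every 3CNF formula $\varphi$ with $M$ clauses, for $M$ large enough, to a word that encodes $\varphi$ in $\C_G(h;n,n,k)$. The parameters $n\ge M$ and $k$ depend only on $M$.
\begin{itemize}
\itemsep=0ex
\item[(a)] For fixed $\epsilon\in(0,1)$: the dimension is $k\le n^\epsilon$ and the gap is $\bigl(\frac{n-k}{2}+n^\epsilon,\ n-k-n^\epsilon\bigr)$.
\item[(b)] For fixed $R\in(0,1/4)$: the rate is $k/n=R-o(1)$ and the gap is $\bigl(\frac n2,\ (1-2R)n\bigr)$.
\end{itemize}
In both cases it is NP-hard to decide on which side of the gap the distance from a word to the code lies.
\end{thm}

\begin{proof}
For (a), take $N=8M$, and let $s$ be the least prime above $3N^3$. This fixes $d$ and $K$. Let $\ell$ be the least prime above $\max\{4N,(K+1)^{1/\epsilon}\}$ that does not divide $h^d-1$. As $h^d-1$ has at most $d\log_2h$ prime factors, $\ell=\poly(M)$. The triple is admissible and $K+1\le n^\epsilon$. The claim follows from Proposition~\ref{prop:reduction}, since
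\[\frac n2=\frac{n-k}{2}+\frac k2\qquad\text{and}\qquad n-2K=n-k-(K+1).\]

For (b), let $\ell$ be the least prime above $\max\{h^2,8M/R\}$, let $N=\lfloor R\ell\rfloor$, and let $s$ be the least prime above $\max\{\ell,3N^3\}$. Then $N\ge8M$ and $\ell>4N$. If $\ell$ divided $h^{2s}-1$, the order of $h$ modulo $\ell$ would divide $2s$ and be less than $s$. It would then divide $2$, which is impossible for $\ell>h^2$. So the triple is admissible, and $K/n=N/\ell$ lies between $R-1/\ell$ and $R$.
\end{proof}

\begin{rmk}
The same words have the same gaps in $\C_G(h;n,t,k)$, for any multiple $t$ of $n$, when the evaluation points span the subfield $L=\F_{h^n}$. These are the codes used in~\cite{GX,GW}. To see this, fix a basis $\omega_0=1,\omega_1,\dots$ of $\F_{h^t}$ over $L$. Every codeword is $c=\sum_u\omega_uc^{(u)}$ with each $c^{(u)}$ in the full-length code. For $y\in L^n$ and $u\ge1$ we have $\rk c^{(u)}\le\rk(y-c)$. So $\rk(y-c)\le n-k$ forces $c^{(u)}=0$ for all $u\ge1$.
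\end{rmk}

\section{Extension to every rate}
\label{sec:rates}

The optimal gap of Theorem~\ref{thm:square}(a) was obtained at a vanishing rate. We now raise the rate by adding coordinates while keeping the number $r=n-k$ of parity checks fixed. What must be shown is that this creates no new codeword within distance $r-1$ of the received word.

\subsection{Lengthening a Gabidulin code}

\begin{lemma}\label{lem:lengthen}
Let $L=\F_{h^{n_0}}$ with $n_0\ge4$, and let $\C_0\subseteq L^{n_0}$ be a full-length Gabidulin code with $r$ checks and check vector $(g_1,\dots,g_{n_0})$. Let $n\ge n_0$, and let $t\ge3n^2$ be a multiple of $n_0$. Choose $g_{n_0+1},\dots,g_n\in\F_{h^t}$ uniformly and independently, and define $\C$ by \eqref{eq:checks}. With probability at least $1-h^{-n}$, both of the following hold.
\begin{itemize}
\itemsep=0ex
\item[(a)] The elements $g_1,\dots,g_n$ are linearly independent over $\F_h$, so $\C$ is a Gabidulin code of dimension $n-r$.
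\item[(b)] For every $y\in L^{n_0}$, each $c\in\C$ with $\dist((y,0),c)<r$ has the form $(c_0,0)$ with $c_0\in\C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
A union bound over linear relations shows that (a) fails with probability at most $h^{n-t}$. Assume (a), and consider $y$ and $c$ as in (b). Let $e=(y,0)-c$ have rank $w<r$. Write
\[e=\sum_{l=1}^w\eta_lb_l,\]
where $b_1,\dots,b_w\in\F_h^n$ are linearly independent and $\eta_1,\dots,\eta_w\in\F_{h^t}$ are nonzero. We may choose the basis so that $b_1,\dots,b_a$ vanish on the last $n-n_0$ coordinates, while $b_{a+1},\dots,b_w$ remain independent when restricted to those coordinates.

Put $v_l=\sum_u(b_l)_u\,g_u$. The $v_l$ are independent over $\F_h$, and $v_1,\dots,v_a\in L$. The words $e$ and $(y,0)$ have the same syndromes, so
\begin{equation}\label{eq:syndrome}
\sum_{l=1}^w\eta_l\,v_l^{h^i}\in L\qquad\text{for }0\le i<r.
\end{equation}
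If $a=w$, the first $w$ of these relations form an invertible Moore system over $L$, and so every $\eta_l$ lies in $L$. Then $c\in L^{n_0}\times\{0\}$, and the conclusion of (b) holds. It remains to show that the case $j:=w-a\ge1$ is unlikely to occur for any $y$ and $c$.

Let $G\in L[\sigma]$ be monic of degree $a$ with kernel spanned by $v_1,\dots,v_a$. For $0\le i\le j$, the polynomial $\sigma^iG$ has coefficients in $L$ and degree at most $w<r$. Taking the corresponding combination of the sums in \eqref{eq:syndrome}, we get
\[z_i:=\sum_{l=a+1}^w\eta_l\,G(v_l)^{h^i}\in L\qquad\text{for }0\le i\le j.\]
The elements $G(v_{a+1}),\dots,G(v_w)$ are independent over $\F_h$, so their Moore matrix is invertible and $z=(z_0,\dots,z_j)$ is nonzero. By the definition of $z$, the polynomial
\[\Phi(X_1,\dots,X_j)=\det\begin{pmatrix}
z_0&G(X_1)&\cdots&G(X_j)\\
z_1&G(X_1)^h&\cdots&G(X_j)^h\\
\vdots&\vdots&&\vdots\\
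z_j&G(X_1)^{h^j}&\cdots&G(X_j)^{h^j}
\end{pmatrix}\]
vanishes at $(v_{a+1},\dots,v_w)$.

We bound the probability of such a vanishing. Fix $w$, $a<w$, vectors $b_1,\dots,b_w$ as above, and a nonzero $z\in L^{j+1}$. There are at most $n^2h^{2n^2}$ choices. They determine $G$ and $\Phi$ without reference to the random elements, and the point $(v_{a+1},\dots,v_w)$ is then uniform in $\F_{h^t}^j$.

The polynomial $\Phi$ is nonzero. To see this, replace $G(X_l)$ by a variable $Y_l$ and expand along the first column. The cofactor of $z_i$ is a nonzero homogeneous polynomial of degree $(1+h+\dots+h^j)-h^i$. These degrees are distinct, so the determinant is a nonzero polynomial in the $Y_l$. It stays nonzero after we substitute the algebraically independent polynomials $G(X_l)$.

The total degree of $\Phi$ is less than $h^{a+j+1}\le h^n$. By the Schwartz--Zippel lemma, it vanishes at a uniform point with probability at most $h^{n-t}$. Altogether, the probability of failure is at most $(n^2h^{2n^2}+1)h^{n-t}\le h^{-n}$.
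\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Fix $\F_h$, $R\in(0,1)$ and $\epsilon\in(0,1)$. For every large enough $M$, one can sample in time $\poly(M)$ a code $\C$ of length $n\ge M$ with the following property, which holds with probability at least $1-h^{-n}$. The code is a Gabidulin code $\C_G(h;n,t,k)$ with $k=\lceil Rn\rceil$ and $t=O(n^2)$, and every 3CNF formula $\varphi$ with $M$ clauses is encoded in $\C$ with gap
\[\Bigl(\frac{n-k}{2}+n^\epsilon,\ \ n-k-n^\epsilon\Bigr)\]
by a word computable from $\varphi$ in deterministic polynomial time.
\end{thm}

\begin{proof}
Let $\C_0=\C_G(h;n_0,n_0,k_0)$ be the code of Theorem~\ref{thm:square}(a). Put $r=n_0-k_0$, $n=\lceil r/(1-R)\rceil$ and $k=n-r$. Then $k=\lceil Rn\rceil$. For large $M$ we have $k_0\le n_0^\epsilon\le Rn_0$, so $n\ge n_0$. Apply Lemma~\ref{lem:lengthen}, with $t$ the least multiple of $n_0$ that is at least $3n^2$.

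Let $y$ be the word that encodes $\varphi$ in $\C_0$ with gap $(r/2+n_0^\epsilon,\ r-n_0^\epsilon)$. We output $(y,0)$. Appending zeros maps $\C_0$ into $\C$ and preserves distances. By the lemma, all remaining codewords of $\C$ are at distance at least $r$ from $(y,0)$.
\end{proof}

\subsection{Consequences for decoding}

\begin{cor}\label{cor:consequences}
Fix $\F_h$, $R\in(0,1)$ and $\epsilon\in(0,1)$, and consider Gabidulin codes of dimension $k=\lceil Rn\rceil$. The nearest codeword can be approximated within a factor $2$ in polynomial time. Unless $\NP=\RP$, no randomized algorithm does any of the following.
\begin{itemize}
\itemsep=0ex
\item[(a)] Approximate the distance from a word to the code within a factor $2-n^{-1+\epsilon}$ in polynomial time.
\item[(b)] Find the nearest codeword in polynomial time, given the promise that it is at distance at most $(n-k)/2+n^\epsilon$ and that all other codewords are at distance at least $n-k-n^\epsilon$.
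\item[(c)] List-decode from $e$ rank errors in time polynomial in the input length and the size of the list, for some $e$ with $(n-k)/2+n^\epsilon\le e<n-k-n^\epsilon$.
\end{itemize}
Unless $\NP\subseteq\mathsf{P}/\poly$, the same is true of algorithms that receive polynomial-size advice depending on the code.
\end{cor}

\begin{proof}
To get the factor $2$, run the unique decoder. If it finds no codeword within distance $(n-k)/2$, output the codeword that agrees with the received word in the first $k$ coordinates. Its distance is at most $n-k$.

For (a), apply Theorem~\ref{thm:main} with $\epsilon/2$. The two sides of the gap have ratio $2-O(n^{-1+\epsilon/2})$, which exceeds $2-n^{-1+\epsilon}$ for large $n$. So the algorithm would put satisfiability in $\mathsf{BPP}$, and $\NP=\RP$ follows by self-reducibility.

For (b), a formula with exactly one satisfying assignment is encoded by a word that meets the promise. The algorithm would find that assignment, and $\NP=\RP$ follows from the theorem of Valiant and Vazirani~\cite{VV86}. An algorithm for (c) solves (b), since under that promise the list has size one.

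For the last statement, fix one good code for each $M$, and include both the code and its advice in the advice for satisfiability.
\end{proof}

\section{Conclusion and open questions}
\label{sec:conc}

We have shown that, for general Gabidulin codes, unique decoding and interpolation cannot be improved in polynomial time by more than lower-order terms. An efficient decoder beyond half the distance must therefore restrict the code, as the decoders of~\cite{GX,GW} do, or restrict the errors. A promise that the list is small is not enough. We leave the following questions open.
\begin{itemize}
\itemsep=0ex
\item[-] Can Gabidulin codes with random evaluation points be decoded efficiently beyond half the distance? Their lists are small around every word~\cite{GXYZ24,YZ26}, and our reduction does not apply to them. Our results are also worst-case, so they do not establish the average-case hardness needed in cryptography.
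\item[-] Can Lemma~\ref{lem:lengthen} be made explicit? This would give the optimal gap at every rate under the assumption $\mathsf{P}\neq\NP$.
\item[-] What is the approximation threshold for {\em full-length} codes of a fixed rate $R$? For $R<1/4$ we have placed it between $2-4R$ and $2$.
\item[-] Does any positive-rate code of $n\times n$ matrices have a polynomial-time list decoder for $0.51n$ rank errors?
\end{itemize}

\appendix

\section{Hardness for subspace codes}
\label{sec:KK}

Let $\C$ be a Gabidulin code $\C_G(h;n,t,k)$ with evaluation points $\alpha_1,\dots,\alpha_n$. For a word $y\in\F_{h^t}^n$, let $V_y$ be the $\F_h$-span of the pairs $(\alpha_i,y_i)$, which has dimension $n$. The K\"otter--Kschischang (KK) code~\cite{KK08} is the family $\{V_c:c\in\C\}$.

If $V_c$ is sent and a subspace $W$ is received, the channel has made $\dim V_c-\dim(V_c\cap W)$ {\em deletions} and $\dim W-\dim(V_c\cap W)$ {\em insertions}. Their sum is the {\em subspace distance} between $V_c$ and $W$. The decoder of~\cite{KK08} succeeds whenever this distance is at most $n-k$.

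\begin{thm}
Fix $\F_h$, $R\in(0,1)$ and $\epsilon\in(0,1)$. For KK codes with $k=\lceil Rn\rceil$, it is NP-hard under randomized reductions to distinguish subspaces at distance at most $n-k+2n^\epsilon$ from the code from subspaces at distance at least $2(n-k)-2n^\epsilon$. Unless $\NP=\RP$, a codeword within the first distance cannot be found in polynomial time, even if all other codewords are promised to be at least the second distance away.
\end{thm}

\begin{proof}
For $b\in\F_h^n$, the vector $\sum_ib_i(\alpha_i,y_i)$ lies in $V_c$ exactly when $\sum_ib_i(y_i-c_i)=0$. So $\dim(V_y\cap V_c)=n-\rk(y-c)$, and the subspace distance between $V_y$ and $V_c$ is $2\rk(y-c)$. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:consequences}(b), with $V_y$ as the received subspace.
\end{proof}

\end{document}
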